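\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\X}{\mathcal{X}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Db}{\mathcal{D}^{b}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\rMod}{\textup{Mod-}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Add}{Add}
\DeclareMathOperator{\Gen}{Gen}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Coker}{Coker}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\begin{document}

\title[Module hearts and silting complexes]{When a heart is a module category, and when it comes from a silting complex}
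\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Colpi, Mantese and Tonolo characterized the faithful torsion pairs in $\rMod R$ whose heart is a module category. These pairs come from two-term silting complexes, but Parra and Saor\'in showed that this fails for non-faithful pairs. We prove that, over any ring, a torsion pair whose heart is a module category is described by a two-term complex together with one flat module, and that it comes from a silting complex exactly when this module is finitely generated. Hence faithfulness can be dropped whenever finitely generated flat left modules are projective, for instance over one-sided noetherian rings and over semiperfect rings. No larger class of rings closed under subrings and matrix rings has this property. For Noether algebras we extend the result from torsion pairs to all bounded $t$-structures in $\Db(\rMod R)$ whose heart is closed under coproducts. Examples show that this extension fails for noetherian rings in general, and that the closure hypothesis is needed even for finite dimensional algebras.
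\end{abstract}

\maketitle

\section*{Introduction}

In 1996 Happel, Reiten and Smal\o\ \cite{HRS} attached to every torsion pair $(\X,\Y)$ a $t$-structure, and hence an abelian category $\HH(\X,\Y)$, its heart. A few years later Hoshino, Kato and Miyachi \cite{HKM} found torsion pairs in $\rMod R$ whose heart is again a module category. They are those defined by what is now called a two-term silting complex of finitely generated projective modules. We call them \emph{classical silting} torsion pairs.

By \cite{CGM}, the abelian categories with a tilting object are the hearts of the faithful torsion pairs, those with $R\in\Y$. Colpi, Mantese and Tonolo \cite[Theorem~6.1]{CMT} proved that such a heart is a module category if and only if three conditions hold. First, $\X$ is generated by a module $V$ which is tilting over $R/\Ann V$. Second, $V$ has a finite projective presentation $R_1\to R_0$ through which every map $R_1\to V$ factors. The third is a generation condition on the kernel of this presentation. Over right artinian rings the first condition, for a finitely presented $V$, is enough \cite[Corollary~6.2]{CMT}.

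Mantese and Tonolo \cite{MT} then showed that a faithful torsion pair has a module category as its heart if and only if it is classical silting; they also studied a subclass of the semiperfect rings. For arbitrary torsion pairs, Parra and Saor\'in \cite[Theorem~3.4]{PS} described the progenerators of the heart by five conditions on a three-term complex. They also discovered torsion pairs whose heart is a module category and which are not classical silting. For general nondegenerate $t$-structures, Nicol\'as, Saor\'in and Zvonareva \cite{NSZ} proved that a heart which is a module category comes from a compact silting object, provided that the $t$-structure is both smashing and co-smashing. This is a large version of the correspondence of Koenig and Yang \cite{KY}. Compactly generated $t$-structures over commutative noetherian rings are treated in \cite{PS2}. The $t$-structure of a torsion pair is always smashing, and it is co-smashing when $\X$ is closed under products. So the problem is to understand this second condition, and to decide when it is automatic.

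Our main result, Theorem~\ref{thm:main}, is a criterion for all rings and all torsion pairs in which the failure of the silting property is carried by a single module $K$. This is a flat pure submodule of a transpose of $V$, and the pair is classical silting exactly when $K$ is finitely generated. We deduce in Theorem~\ref{thm:silting} that, if finitely generated flat left $R$-modules are projective, then \emph{every} torsion pair whose heart is a module category is classical silting. This covers all left noetherian, right noetherian and semiperfect rings, and their subrings. Over these rings the theorem of Colpi, Mantese and Tonolo thus holds without faithfulness and without its third condition. Their artinian criterion holds for all torsion pairs over all semiperfect rings (Corollary~\ref{cor:semiperfect}).

For Noether algebras we go beyond torsion pairs. By Theorem~\ref{thm:noether}, a bounded $t$-structure in $\Db(\rMod R)$ comes from a silting complex if and only if its heart is a module category closed under coproducts. Nothing is assumed about products, about finitely generated modules, or about the ring over which the heart is a module category.

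In the last section we show that the hypotheses are needed. The condition on flat modules is optimal among those inherited by subrings and matrix rings (Theorem~\ref{thm:sharp}). Theorem~\ref{thm:noether} fails for the Weyl algebra and for a right artinian ring, already for hearts lying in three consecutive degrees. Finally, it fails for a finite dimensional algebra if closure under coproducts is omitted.

\section*{Notation}

Rings are associative with $1$, and subrings share the identity. We write $\rMod R$ for the category of right $R$-modules, $\Db(R)$ for its bounded derived category, and $(\D^{\le0},\D^{\ge0})$ for the standard $t$-structure. An unadorned $\Hom$ is taken in the derived category, and an unadorned $\otimes$ is over $R$. A family of complexes is \emph{uniformly bounded} if its members are concentrated in one finite interval of degrees. Such a family has a product and a coproduct in $\Db(R)$, computed termwise.

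For a module $V$ we put $R_V=R/\Ann V$, and $\Gen V$ is the class of quotients of direct sums of copies of $V$. The module $V$ is \emph{finendo} if it is finitely generated over $\End V$. As in \cite{CMT}, it is \emph{tilting} if it is finitely presented and $\Gen V=\Ker\Ext^1(V,-)$. Tilting modules are finendo and have projective dimension at most one.

A \emph{silting complex} is a perfect complex $T$ such that $\Hom(T,T[i])=0$ for $i>0$ and $R$ lies in the thick subcategory generated by $T$. A \emph{progenerator} is a small projective generator. An abelian category with coproducts is a module category if and only if it has a progenerator. For standard facts on flatness and purity we refer to \cite[\S4]{Lam}.

\section{The heart}

Let $\tau=(\D_\tau^{\le0},\D_\tau^{\ge0})$ be a bounded $t$-structure in $\Db(R)$, with heart $\HH$, truncations $\tau^{\le i},\tau^{\ge i}$ and cohomology functors $H^i_\tau$; see \cite{BBD}.

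\begin{lemma}\label{lem:intermediate}
After shifting $\tau$, there is an $n\ge0$ such that
\[
\D^{\le-n}\subseteq\D_\tau^{\le0}\subseteq\D^{\le0}
\quad\text{and}\quad
\D^{\ge0}\subseteq\D_\tau^{\ge0}\subseteq\D^{\ge-n}.
\]
\end{lemma}
\begin{proof}
Let $E$ be an injective cogenerator of $\rMod R$. After a shift, $E\in\D_\tau^{\ge0}$ and $R\in\D_\tau^{\le n}$ for some $n\ge 0$. The formulas $\Hom_R(H^jZ,E)=\Hom(Z,E[-j])$ and $H^jZ=\Hom(R,Z[j])$ give $\D_\tau^{\le0}\subseteq\D^{\le0}$ and $\D_\tau^{\ge0}\subseteq\D^{\ge-n}$. The other inclusions follow by taking orthogonals.
\end{proof}

We always normalize $\tau$ in this way. Suppose that $\HH$ is closed under coproducts in $\Db(R)$ and has a progenerator $G$. We then consider the cohomological functors
\[
h(Z)=\Hom(G,H^0_\tau Z),\qquad h^i(Z)=h(Z[i]).
\]
An object or a morphism is killed by $h^i$ if and only if it is killed by $H^i_\tau$. For $Z\in\D_\tau^{\ge0}$ there is a natural isomorphism
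\begin{equation}\label{eq:hG}
\Hom(G,Z)\longrightarrow h(Z),\qquad v\mapsto h(v)(1_G).
\end{equation}

\begin{lemma}\label{lem:limits}
On uniformly bounded families, $h^i$ commutes with
\begin{enumerate}
\item products of objects of $\D_\tau^{\ge i}$;
\item coproducts;
\item direct limits of complexes.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) follows from \eqref{eq:hG}, since $\D_\tau^{\ge i}$ is closed under products.

(2) For families in one shift of $\HH$ this holds because $\HH$ is closed under coproducts and $G$ is small. The general case follows by induction on the $\tau$-amplitude, using truncation triangles and the five lemma.

(3) Let $(Z_\alpha)$ be the direct system. Consider its standard exact sequence
\[
\cdots\to B_1\to B_0\to\varinjlim Z_\alpha\to0,\qquad B_j=\bigoplus_{\alpha_0\le\dots\le\alpha_j}Z_{\alpha_0}.
\]
By (2), $h^i(B_\bullet)$ is the analogous resolution of $\varinjlim h^i(Z_\alpha)$. Put $C_j=\Coker(B_{j+1}\to B_j)$, so that $0\to C_{j+1}\to B_j\to C_j\to0$ is exact. We claim that
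\[
h^i(B_{j+1})\to h^i(B_j)\to h^i(C_j)\to0
\]
is exact for all $i$ and all $j\geq 0$. For $i\gg0$ all the terms vanish, for every $j$. If the claim holds for $i+1$, then $h^{i+1}(C_{j+1})\to h^{i+1}(B_j)$ is injective for every $j$. Hence $h^i(B_j)\to h^i(C_j)$ is surjective for every $j$, and the claim for $i$ follows. The case $j=0$ is (3).
\end{proof}

Now let $(\X,\Y)$ be a torsion pair in $\rMod R$, with radical $t$. The ideal $t(R)$ annihilates $\Y$. The associated bounded $t$-structure is
\[
\D_\tau^{\le0}=\{Z\in\D^{\le0}:H^0Z\in\X\},\qquad
\D_\tau^{\ge0}=\{Z\in\D^{\ge-1}:H^{-1}Z\in\Y\}.
\]
Its heart $\HH(\X,\Y)$ is closed under coproducts, because $\X$ and $\Y$ are. For a module $M$ we have
\begin{equation}\label{eq:HM}
H^0_\tau M=t(M),\qquad H^1_\tau M=(M/t(M))[1],\qquad H^i_\tau M=0\ \text{ for } i\ne0,1.
\end{equation}

\section{Silting torsion pairs and flat modules}

By a \emph{two-term complex} we mean a complex $\sigma=(R_1\xrightarrow{f}R_0)$ of finitely generated projective right modules in degrees $-1$ and $0$. We put $V_\sigma=\Coker f$ and $N_\sigma=\Coker f^*$, where $(-)^*=\Hom_R(-,R)$. Thus the left module $N_\sigma$ is a transpose of $V_\sigma$. The triangle $R_1\to R_0\to\sigma\to R_1[1]$ gives an exact sequence
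\begin{equation}\label{eq:ses}
0\to H^{-1}(Z)\otimes N_\sigma\to\Hom(\sigma,Z)\to\Hom_R(V_\sigma,H^0Z)\to0,
\end{equation}
natural in $Z\in\Db(R)$. In particular, for a module $M$,
\[
\Hom(\sigma,M)=\Hom_R(V_\sigma,M),\qquad \Hom(\sigma,M[1])=M\otimes N_\sigma=\Coker\Hom_R(f,M).
\]

\begin{definition}
A torsion pair $(\X,\Y)$ is \emph{classical silting} if there is a two-term complex $\sigma$ with $\X=\Ker(-\otimes N_\sigma)$ and $\Y=\Ker\Hom_R(V_\sigma,-)$.
\end{definition}

By \cite[Theorem~2.10]{HKM}, these two classes form a torsion pair exactly when $\sigma$ is a silting complex. Such pairs are called HKM torsion pairs in \cite{PS}. The next proposition uses familiar tools: the dual of Bongartz completion (compare \cite{AIR,AMV}), and projective covers as in \cite[Proposition~5.5]{CMT}.

\begin{proposition}\label{prop:silting}
For a torsion pair $(\X,\Y)$ in $\rMod R$ the following are equivalent:
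\begin{enumerate}
\item $(\X,\Y)$ is classical silting;
\item $\X=\Gen V$ for a tilting $R_V$-module $V$ which is the cokernel of a two-term complex $R_1\xrightarrow{f}R_0$ with $\Hom_R(f,V)$ surjective;
\item condition \textup{(2)} holds with ``finendo module'' in place of ``tilting $R_V$-module''.
\end{enumerate}
If $R$ is semiperfect, they are also equivalent to:
\begin{enumerate}
\item[(4)] $\X=\Gen V$ for a finitely presented $R$-module $V$ which is tilting over $R_V$.
\end{enumerate}
\end{proposition}
\begin{proof}
Throughout, $I=\Ann V$. Clearly (2) implies (3) and (4).

(1)$\Rightarrow$(2). Let $V=V_\sigma$. Since $\Hom_R(V,\Y)=0$, we have $V\in\X$, so $\Hom_R(f,V)$ is surjective. Let $M\in\X$, and let $M'$ be the trace of $V$ in $M$. As $\Hom(\sigma,M'[1])=0$, every map $V\to M/M'$ lifts to $M$, and so is zero. Hence $M/M'\in\X\cap\Y=0$, and $\X=\Gen V$. The module $R_1/R_1I$ is cogenerated by $V$, so $R_1/R_1I\to R_0/R_0I$ is injective. Therefore $\Ext^1_{R_V}(V,M)=M\otimes N_\sigma$ for every $R_V$-module $M$, and $V$ is tilting over $R_V$.

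(3)$\Rightarrow$(1). Let $\sigma$ be the given complex. From $V\otimes N_\sigma=0$ we get $\Hom(\sigma,X[1])=0$ for all $X\in\X$. Let $v_1,\dots,v_m$ generate $V$ over $\End V$. Every map from $R$ to a direct sum of copies of $V$ factors through $(v_j):R\to V^m$, and hence so does every map from $R$ to a module in $\X$. Lift $(v_j)$ to $R\to\sigma^m$ and form the triangle
\[
R\to\sigma^m\to\sigma'\to R[1].
\]
Then $\sigma'$ is a two-term complex, $V_{\sigma'}\in\X$, and $\Hom(\sigma',X[1])=0$ for $X\in\X$. So $T=\sigma\oplus\sigma'$ satisfies $\Y=\Ker\Hom_R(V_T,-)$ and $\X\subseteq\Ker(-\otimes N_T)$. Conversely, if $M\otimes N_T=0$, then $\Hom(T,(M/t(M))[i])=0$ for all $i$. The triangle then gives $M/t(M)=0$.

(4)$\Rightarrow$(2). Choose $0\to\Omega\to R_0\to V\to0$ with $R_0$ finitely generated projective, and a projective cover $R_1\to\Omega$. The class $\X\subseteq\rMod R_V$ is closed under extensions in $\rMod R$, so $\Ext^1_R(V,\X)=0$. Embed $\Omega/\Omega I$ in an injective $R_V$-module. The latter lies in $\X$, so the resulting map from $\Omega$ extends to $R_0$. Hence $\Omega/\Omega I\to R_0/R_0I$ is injective, and $\Omega/\Omega I$ is projective over $R_V$. Thus $R_1/R_1I\to\Omega/\Omega I$ is a split epimorphism with superfluous kernel, that is, an isomorphism. Every map $R_1\to V$ therefore factors through $\Omega$, and then through $R_0$.
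\end{proof}

We turn to flat modules. Let $K$ be a pure submodule of a finitely presented module $N$. We shall use the following fact several times:
\begin{equation}\label{eq:local}
\text{each finite subset of $K$ is fixed pointwise by a homomorphism $N\to K$.}
\end{equation}
Indeed, let $K'$ be the submodule generated by the subset. By purity, $N/K'\to N/K$ lifts to a map $N/K'\to N$. Subtract the induced endomorphism of $N$ from the identity.

A ring is a \emph{left S-ring} if its finitely generated flat left modules are projective \cite{Sa,PR}. The next lemma is classical (see \cite{Jo,PR}); we recall the short proof.

\begin{lemma}\label{lem:Srings}
Matrix rings over left S-rings and subrings of left S-rings are left S-rings. So are left noetherian, right noetherian and semiperfect rings.
\end{lemma}
\begin{proof}
The property is Morita invariant. A flat module which is finitely presented, or has a projective cover, is projective. This settles left noetherian and semiperfect rings.

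Let $L=P/K$ be a flat left $R$-module, with $P$ finitely generated free. Suppose that $R$ is a subring of a left S-ring $R'$. Then the submodule $R'\otimes K$ of $R'\otimes P$ is generated by finitely many elements $1\otimes k_j$. A map $P\to K$ fixing the $k_j$ fixes $R'\otimes K$ after extension of scalars, and hence fixes $K$. So $L$ is projective.

If $R$ is right noetherian, its prime radical $\mathfrak n$ is nilpotent, and $R/\mathfrak n$ embeds in a semisimple ring by Goldie's theorem. Thus $L/\mathfrak nL$ is projective over $R/\mathfrak n$. By purity $K/\mathfrak nK$ is finitely generated, and hence so is $K$.
\end{proof}

\begin{lemma}\label{lem:flat}
Let $J$ be an ideal of $R$. Assume that every finitely generated flat left module $L$ with $L/JL$ projective over $R/J$ is projective. Let $K$ be a flat pure submodule of a finitely presented left module $N$. If $K/JK$ is finitely generated, then so is $K$.
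\end{lemma}
\begin{proof}
Fix an epimorphism $\pi:P\to N$ with $P$ finitely generated free. Since $K$ is flat, each map $N\to K$ factors through a free module. As an endomorphism of $N$, it therefore has the form $\pi\varphi$ with $\varphi:N\to P$.

Suppose that $K$ is not finitely generated. Choose a finitely generated $K_1\subseteq K$ with $K_1+JK=K$. Using \eqref{eq:local}, choose recursively maps $a_m=\pi\varphi_m:N\to K$ fixing $K_m$, and finitely generated submodules $K_{m+1}\subseteq K$ properly containing $a_m(N)$. The union $K_\infty$ of the $K_m$ is not finitely generated, and the maps $a_m$ show that it is pure in $N$.

Put $a_0=0$. Then $a_ma_{m-1}=a_{m-1}$ for $m\ge1$. Define
\[
s:K_\infty\to P,\qquad s(x)=\sum_{m\ge1}\varphi_m(x-a_{m-1}x).
\]
For $x\in K_r$ the terms with $m>r$ vanish, and $\pi s(x)=\sum_{m=1}^r(a_mx-a_{m-1}x)=x$. So $s$ is a pure monomorphism, and $L=\Coker s$ is finitely generated and flat. By purity,
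\[
K_\infty=K_1+(K_\infty\cap JK)=K_1+JK_\infty .
\]
Hence $L/JL$ is finitely presented and flat over $R/J$, so it is projective. By assumption $L$ is projective. Thus $s$ splits and $K_\infty$ is finitely generated, a contradiction.
\end{proof}

\section{Necessary conditions}

In this section and the next, $(\X,\Y)$ is an arbitrary torsion pair in $\rMod R$, with heart $\HH$, and $J=t(R)$.

\begin{definition}\label{def:datum}
A \emph{flat presentation} of $(\X,\Y)$ is a pair $(\sigma,K)$, where $\sigma$ is a two-term complex and $K$ is a flat pure submodule of $N_\sigma$, such that $K/JK$ is finitely generated and
\[
\X=\Ker(-\otimes N_\sigma/K),\qquad \Y=\Ker\Hom_R(V_\sigma,-).
\]
\end{definition}

\begin{proposition}\label{prop:necessary}
If $\HH$ is a module category, then $(\X,\Y)$ has a flat presentation.
\end{proposition}
\begin{proof}
Let $G$ be a progenerator, $h$ the associated functor, and $V=H^0G$. On $\rMod R$ we have $h\cong\Hom(G,-)\cong\Hom_R(V,-)$. By Lemma~\ref{lem:limits}(3), $V$ is finitely presented, as is known from \cite[Lemma~3.2]{PS}. By \eqref{eq:HM}, $\Y$ consists of the modules killed by $h^0$, and $\X$ of those killed by $h^1$.

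We first approximate $G$ by a two-term complex. An epimorphism $R_0\to V$, with $R_0$ finitely generated projective, lifts to a morphism $R_0\to G$ whose cone has cohomology only in degree $-1$. So we may assume that $G$ is a complex $Q\xrightarrow{d}R_0$, for some module $Q$. Since $d(Q)$ is finitely generated, $G$ is the directed union of the complexes $G_\alpha=(Q_\alpha\to R_0)$ with $Q_\alpha\subseteq Q$ finitely generated and $d(Q_\alpha)=d(Q)$. By Lemma~\ref{lem:limits}(3), $1_G\in h(G)$ comes from some $h(G_\alpha)$.

Choose an epimorphism $R_1\to Q_\alpha$ with $R_1$ finitely generated projective, and let $C$ be its kernel. Put $\sigma=(R_1\to R_0)$ and $N=N_\sigma$. The map $h(\sigma)\to h(G_\alpha)$ is surjective, because $h^2(C)=0$. Thus we have a morphism $g:\sigma\to G$ inducing an isomorphism $V_\sigma\cong V$, and an element $x\in h(\sigma)$ with $h(g)(x)=1_G$. Consider the natural transformation
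\[
\theta_Z:\Hom(\sigma,Z)\to h(Z),\qquad u\mapsto h(u)(x).
\]
For $Z\in\D_\tau^{\ge0}$, the composite $\theta_Z\circ\Hom(g,Z)$ is the isomorphism \eqref{eq:hG}. Hence $\theta$ is a naturally split epimorphism on $\D_\tau^{\ge0}$.

Let $M$ be a module. Then $\theta_M$ is bijective, because $\Hom(g,M)$ is. Moreover $\theta_{M[1]}$ is surjective. Indeed, this is true for $\bar M=M/t(M)$, since $\bar M[1]\in\HH$; the map $M\otimes N\to\bar M\otimes N$ is surjective; and $h^1(M)\to h^1(\bar M)$ is bijective.

Put $\kappa(M)=\Ker\theta_{M[1]}\subseteq M\otimes N$. Given an exact sequence $0\to M'\to M\to M''\to0$, the transformation $\theta$ maps the exact sequence
\begin{multline*}
0\to\Hom_R(V,M')\to\Hom_R(V,M)\to\Hom_R(V,M'')\\
\to M'\otimes N\to M\otimes N\to M''\otimes N\to0
\end{multline*}
onto the exact sequence
\[
0\to h^0(M')\to h^0(M)\to h^0(M'')\to h^1(M')\to h^1(M)\to h^1(M'')\to0,
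\]
bijectively on the first three terms. The kernels form an exact sequence, so $\kappa$ is an exact functor. It commutes with direct sums by Lemma~\ref{lem:limits}(2).

Let $K=\kappa(R)\subseteq N$. By the Eilenberg--Watts theorem, $M\otimes K\to M\otimes N$ induces an isomorphism $M\otimes K\cong\kappa(M)$ for every $M$. So $K$ is flat and pure in $N$, and $h^1\cong-\otimes N/K$ on modules. Finally, $(R/J)[1]\in\HH$. By the natural splitting, the left module $K/JK=\kappa(R/J)$ is a direct summand of $N/JN$, and so it is finitely generated.
\end{proof}

\section{Sufficient conditions}

Let $(\sigma,K)$ be a flat presentation of $(\X,\Y)$. Write $\sigma=(R_1\xrightarrow{f}R_0)$, $V=V_\sigma$ and $N=N_\sigma$.

\begin{proposition}\label{prop:sufficient}
The heart $\HH$ is a module category.
\end{proposition}
\begin{proof}
Since $K$ is flat and pure, \eqref{eq:ses} shows that $H^{-1}(-)\otimes K$ is a cohomological subfunctor of $\Hom(\sigma,-)$. The quotient $q$ is then cohomological as well, and there is a natural exact sequence
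\[
0\to H^{-1}(Z)\otimes N/K\to q(Z)\to\Hom_R(V,H^0Z)\to0 .
\]
By the descriptions of $\X$ and $\Y$, the functor $q$ vanishes on $\HH[1]$ and on $\HH[-1]$. So it is exact on $\HH$, where it also commutes with coproducts. If $M\in\HH$ and $q(M)=0$, then $H^{-1}M$ and $H^0M$ lie in $\X\cap\Y$, so $M=0$. It remains to show that $q$ is representable on $\HH$, for a representing object will be a progenerator.

We have $V\in\X$, so $\sigma\in\D_\tau^{\le0}$. Hence $\Hom(\sigma,-)\cong\Hom(G',-)$ on $\HH$, where $G'=H^0_\tau\sigma$. Over $R/J$, the module $K/JK$ is a finitely generated flat pure submodule of the finitely presented module $N/JN$. It is therefore a direct summand, and projective. Its $R/J$-dual $F$ lies in $\Y$. For $M\in\HH$ the module $H^{-1}M$ is annihilated by $J$, so
\[
H^{-1}(M)\otimes K\cong\Hom_R(F,H^{-1}M)\cong\Hom(F[1],M).
\]
By Yoneda's lemma, the inclusion of this functor in $\Hom(G',-)$ is induced by an epimorphism $G'\to F[1]$ in $\HH$. Let $G$ be its kernel. Then $q$ is identified on $\HH$ with the image of $\Hom(G',-)\to\Hom(G,-)$.

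Let $u:G\to M$ be any morphism in $\HH$. Pushing out $0\to G\to G'\to F[1]\to0$ along $u$ gives an exact sequence $0\to M\xrightarrow{j}M'\to F[1]\to0$. The map $ju$ extends to $G'$, so it belongs to $q(M')$, and its image in $q(F[1])$ is zero. By exactness of $q$, we have $ju=ju'$ for some $u'\in q(M)$. Then $u=u'$. Thus $q\cong\Hom(G,-)$ on $\HH$.
\end{proof}

\begin{proposition}\label{prop:defect}
The following are equivalent:
\begin{enumerate}
\item $(\X,\Y)$ is classical silting;
\item $\X$ is closed under products;
\item $K$ is finitely generated.
\end{enumerate}
\end{proposition}
\begin{proof}
Recall that $-\otimes L$ commutes with products if and only if $L$ is finitely presented. This gives (1)$\Rightarrow$(2).

(2)$\Rightarrow$(3). Put $L=N/K$. Since $t(M)\otimes L=0$, there is a natural isomorphism
\[
M\otimes L\cong(M/t(M))\otimes_{R/J}L/JL .
\]
The $R/J$-module $L/JL$ is finitely presented, because $K/JK$ is finitely generated. Both $\X$ and $\Y$ are closed under products, so $M\mapsto M/t(M)$ commutes with products. Hence $L$ is finitely presented, and $K$ is finitely generated.

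(3)$\Rightarrow$(1). By purity and flatness, $K$ is a projective direct summand of $N$. Compose $R_1^*\to N$ with a retraction onto $K$. We obtain a split epimorphism whose kernel $P$ contains the image of $f^*$, and $P/f^*(R_0^*)\cong N/K$. Dualizing gives $\sigma\cong\sigma'\oplus K^*[1]$, where $\sigma'=(P^*\to R_0)$ has $V_{\sigma'}\cong V$ and $N_{\sigma'}\cong N/K$.
\end{proof}

\section{Bounded $t$-structures over Noether algebras}

In this section $R$ is a \emph{Noether algebra}: an algebra over a commutative noetherian ring $A$ which is finitely generated as an $A$-module. We write $\Db_f(R)$ for the subcategory of $\Db(R)$ of complexes with finitely generated cohomology. We fix a bounded $t$-structure $\tau$ in $\Db(R)$ whose heart is closed under coproducts and has a progenerator $G$, and we keep the notation $h$ and $n$ of Section~1.

\subsection{Finiteness of the truncations}

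The functors $h^i$ are $A$-linear. For every set $I$ the $A$-module $A^I$ is flat, so it is a direct limit of finitely generated free modules. Lemma~\ref{lem:limits}(3) thus gives a natural isomorphism
\begin{equation}\label{eq:base}
h^i(Z)\otimes_AA^I\cong h^i(Z\otimes_AA^I)
\end{equation}
for every bounded complex $Z$. If the terms of $Z$ are finitely generated, then $Z\otimes_AA^I\cong Z^I$.

\begin{proposition}\label{prop:restrict}
The truncation functors of $\tau$ preserve $\Db_f(R)$.
\end{proposition}
\begin{proof}
Let $Z\in\Db_f(R)$. It suffices to treat $M=\tau^{\ge0}Z$. Represent $M$ by a bounded complex, and write it as the directed union of its subcomplexes $M_\alpha$ with finitely generated terms. By \eqref{eq:base} and Lemma~\ref{lem:limits}(3),
\begin{equation}\label{eq:vanish}
\varinjlim_\alpha h^i(M_\alpha^I)\cong h^i(M)\otimes_AA^I=0\qquad\text{for all $i<0$ and all sets $I$.}
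\end{equation}
We prove the following statement for every $i<0$:
\begin{enumerate}
\item[$(P_i)$] for each $\alpha$ there is a $\beta\ge\alpha$ such that $\tau^{\le i}M_\alpha\to M_\alpha\to M_\beta$ is zero.
\end{enumerate}
It holds for $i\ll0$, since the $M_\alpha$ are uniformly bounded. Let $i<0$, assume $(P_{i-1})$, and fix $\alpha$. For some $\beta\ge\alpha$, the inclusion $M_\alpha\to M_\beta$ factors through $M_\alpha\to M'=\tau^{\ge i}M_\alpha$. Let $I$ be the underlying set of $h^i(M_\alpha)=h^i(M')$. By Lemma~\ref{lem:limits}(1), the family $(x)_{x\in I}$ is an element of $h^i((M')^I)$. By \eqref{eq:vanish}, its image in $h^i(M_\gamma^I)$ vanishes for some $\gamma\ge\beta$.

Projecting to the factors, we see that $h^i(M_\alpha)\to h^i(M_\gamma)$ is zero. Hence so is $H^i_\tau M_\alpha\to H^i_\tau M_\gamma$. Therefore $\tau^{\le i}M_\alpha\to\tau^{\le i}M_\gamma$ factors through $\tau^{\le i-1}M_\gamma$. Applying $(P_{i-1})$ to $\gamma$ proves $(P_i)$.

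The complex $Z$ has a right bounded resolution by finitely generated projectives, and $M$ is bounded. So the truncation morphism $\eta:Z\to M$ factors through some $M_\alpha$. By $(P_{-1})$, it has a factorization
\[
Z\to\tau^{\ge0}M_\alpha\to M_\beta\to M .
\]
The first arrow factors through $\eta$. We obtain an endomorphism $e$ of $M$ which factors through $M_\beta$ and satisfies $e\eta=\eta$. The universal property of $\eta$ gives $e=1_M$. So $M$ is a direct summand of $M_\beta$ in $\Db(R)$.
\end{proof}

\begin{corollary}\label{cor:finite}
For $Z\in\Db_f(R)$, each $h^i(Z)$ is a finitely generated $A$-module.
\end{corollary}
\begin{proof}
By Proposition~\ref{prop:restrict} we may assume that $Z$ lies in $\D_\tau^{\ge i}$ and is a bounded complex of finitely generated modules. By \eqref{eq:base} and Lemma~\ref{lem:limits}(1), the canonical map $h^i(Z)\otimes_AA^I\to h^i(Z)^I$ is bijective. Take $I=h^i(Z)$, and write $(x)_{x\in I}$ as the image of a finite sum $\sum x_j\otimes a_j$. Then the $x_j$ generate $h^i(Z)$.
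\end{proof}

\subsection{Construction of the silting complex}

The next proof is a finite version of the usual construction behind Brown representability.

\begin{proposition}\label{prop:represent}
There is a silting complex $T$ with $h\cong\Hom(T,-)$ on $\Db(R)$.
\end{proposition}
\begin{proof}
A perfect complex $P$ and an element $x\in h(P)$ define natural maps
\[
\theta^i_Z:\Hom(P,Z[i])\to h^i(Z),\qquad u\mapsto h(u)(x).
\]
By Corollary~\ref{cor:finite}, $\theta^i_R$ is a homomorphism of finitely generated left $R$-modules. Call $(P,x)$ \emph{$m$-good} if $\theta^i_R$ is bijective for $i>m$ and surjective for $i=m$. The pair $(0,0)$ is $(n+1)$-good.

Suppose that $(P,x)$ is $m$-good. Finitely many generators of $\Ker\theta^m_R$ define a triangle
\[
R^r[m-1]\to P'\to P\to R^r[m],
\]
and $x$ lifts to some $x'\in h(P')$. Applying $\Hom(-,R[i])$ shows that the maps $\theta^i_R$ of $(P',x')$ are bijective for $i\ge m$. Let $y_1,\dots,y_l$ generate $h^{m-1}(R)$. Then $P'\oplus R^l[m-1]$, with the element $(x',y_1,\dots,y_l)$, is $(m-1)$-good. So a $(-1)$-good pair $(P,x)$ exists, and we fix one.

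We claim that, for all $Z\in\D^{\le0}$, the map $\theta^i_Z$ is bijective for $i\ge0$ and surjective for $i=-1$. This holds for free modules, by Lemma~\ref{lem:limits}(2). For $i\gg0$ both functors vanish on all of $\D^{\le0}$. Each $Z\in\D^{\le0}$ lies in a triangle $Z'\to F\to Z\to Z'[1]$ with $F$ a free module and $Z'\in\D^{\le0}$. Suppose that $i\ge-1$ and that $\theta^{i+1}$ is bijective on $\D^{\le0}$. The four lemma shows that $\theta^i_Z$ is surjective for every $Z\in\D^{\le0}$. In particular $\theta^i_{Z'}$ is surjective, and if $i\ge0$ the other four lemma shows that $\theta^i_Z$ is injective. The claim follows by descending induction.

Let $\iota:\tau^{\le0}P\to P$ be the truncation morphism. As $h(\iota)$ is bijective and $\tau^{\le0}P\in\D^{\le0}$, the claim gives a unique $s:P\to\tau^{\le0}P$ with $h(\iota s)(x)=x$. By uniqueness $s\iota s=s$, so $\iota s$ is idempotent. Its image $T$ is perfect. It is also a direct summand of $\tau^{\le0}P$, so $T\in\D_\tau^{\le0}$. The element $x$ lies in the summand $h(T)$ of $h(P)$. It therefore induces a natural map $\Hom(T,Z)\to h(Z)$, bijective for $Z\in\D_\tau^{\le0}$. Neither side changes when $Z$ is replaced by $\tau^{\le0}Z$, so the map is bijective for all $Z\in\Db(R)$. In particular $\Hom(T,T[i])=h^i(T)=0$ for $i>0$.

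Finally, let $Z$ be a possibly unbounded complex with $\Hom(T,Z[i])=0$ for all $i$. Let $Z'$ be its standard truncation to a large interval $[-c,c]$. Since $T$ is perfect, $h^i(Z')\cong\Hom(T,Z[i])=0$ for $0\le i\le n$. So $Z'$ is an extension of objects of $\D_\tau^{\le-1}\subseteq\D^{\le-1}$ and $\D_\tau^{\ge n+1}\subseteq\D^{\ge1}$, and $H^0Z=H^0Z'=0$. Applying this to the shifts of $Z$ gives $Z=0$. Thus $T$ is a compact generator of the unbounded derived category. By \cite[Lemma~2.2]{Ne}, the thick subcategory generated by $T$ contains all compact objects, and in particular $R$.
\end{proof}

\section{The main results}

We begin with the criterion for arbitrary rings.

\begin{theorem}\label{thm:main}
Let $R$ be a ring and $(\X,\Y)$ a torsion pair in $\rMod R$, with radical $t$. The heart $\HH(\X,\Y)$ is a module category if and only if there are a map $f:R_1\to R_0$ of finitely generated projective right modules and a flat pure submodule $K$ of $N=\Coker f^*$ such that
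\begin{enumerate}
\item $\X=\Ker(-\otimes_RN/K)$ and $\Y=\Ker\Hom_R(\Coker f,-)$;
\item $K/t(R)K$ is finitely generated.
\end{enumerate}
For any such $f$ and $K$, the torsion pair is classical silting if and only if $K$ is finitely generated, if and only if $\X$ is closed under products.
\end{theorem}
\begin{proof}
Combine Propositions~\ref{prop:necessary}, \ref{prop:sufficient} and~\ref{prop:defect}.
\end{proof}

\begin{theorem}\label{thm:silting}
Let $(\X,\Y)$ be a torsion pair in $\rMod R$. Assume that every finitely generated flat left $R$-module $L$ with $L/t(R)L$ projective over $R/t(R)$ is projective. Then the following are equivalent:
\begin{enumerate}
\item $\HH(\X,\Y)$ is a module category;
\item $(\X,\Y)$ is classical silting;
\item $\X=\Gen V$ for a finendo module $V$ with a presentation $R_1\xrightarrow{f}R_0\to V\to0$ by finitely generated projectives such that every map $R_1\to V$ factors through $f$;
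\item condition \textup{(3)} holds for a module $V$ which is tilting over $R_V$.
\end{enumerate}
The assumption holds for faithful torsion pairs over any ring. It holds for all torsion pairs if $R$ is a left S-ring, in particular if $R$ is a subring of a left noetherian, right noetherian or semiperfect ring.
\end{theorem}
\begin{proof}
If (1) holds, the module $K$ of Theorem~\ref{thm:main} is finitely generated by Lemma~\ref{lem:flat}, which gives (2). For the converse take $K=0$. Conditions (2), (3) and (4) are equivalent by Proposition~\ref{prop:silting}. A faithful pair has $t(R)=0$, and the last assertion follows from Lemma~\ref{lem:Srings}.
\end{proof}

For faithful pairs, condition (4) is the criterion of \cite[Theorem~6.1]{CMT} with its condition (2b) deleted. The last part of Proposition~\ref{prop:silting} now extends \cite[Corollary~6.2]{CMT} as follows.

\begin{corollary}\label{cor:semiperfect}
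Let $R$ be semiperfect and let $(\X,\Y)$ be any torsion pair in $\rMod R$. Then $\HH(\X,\Y)$ is a module category if and only if $\X=\Gen V$ for a finitely presented module $V$ which is tilting over $R_V$. \qed
\end{corollary}

A $t$-structure $\tau$ in $\Db(R)$ is \emph{induced} by a silting complex $T$ if
\begin{align*}
\D_\tau^{\le0}&=\{Z:\Hom(T,Z[i])=0\text{ for }i>0\},\\
\D_\tau^{\ge0}&=\{Z:\Hom(T,Z[i])=0\text{ for }i<0\}.
\end{align*}
Its heart is then closed under products and coproducts. On the heart, the functor $\Hom(T,-)\cong\Hom(H^0_\tau T,-)$ is exact, commutes with coproducts and kills no nonzero object. So $H^0_\tau T$ is a progenerator, and the heart is equivalent to $\rMod\End T$, as shown in \cite{HKM}.

\begin{theorem}\label{thm:noether}
Let $R$ be a Noether algebra, and let $\tau$ be a bounded $t$-structure in $\Db(\rMod R)$ with heart $\HH$. The following are equivalent:
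\begin{enumerate}
\item $\HH$ is a module category and is closed under coproducts;
\item $\tau$ is induced by a silting complex.
\end{enumerate}
In this case $\HH$ is closed under products, $\tau$ restricts to $\Db_f(R)$, and $\HH$ is equivalent to the category of modules over a Noether algebra.
\end{theorem}
\begin{proof}
We have just seen that (2) implies (1). Assume (1), and take $T$ as in Proposition~\ref{prop:represent}. Then $\Hom(T,Z[i])=0$ if and only if $H^i_\tau Z=0$. Since $\tau$ is bounded, it is induced by $T$. The remaining assertions follow from Proposition~\ref{prop:restrict} and the preceding paragraph.
\end{proof}

\section{Applications and examples}

Theorem~\ref{thm:main} also serves to construct torsion pairs which are not classical silting. The pairs used below are generated by a projective module, as are those of Parra and Saor\'in \cite{PS}. They show that the condition on flat modules is forced by the problem.

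\begin{theorem}\label{thm:sharp}
For a ring $B$ the following are equivalent:
\begin{enumerate}
\item every finitely generated flat left $B$-module is projective;
\item over every subring of a matrix ring $M_m(B)$, each torsion pair of right modules whose heart is a module category is classical silting.
\end{enumerate}
\end{theorem}
\begin{proof}
(1)$\Rightarrow$(2) follows from Lemma~\ref{lem:Srings} and Theorem~\ref{thm:silting}.

Suppose that (1) fails. Then some free left module $B^{m-1}$ has a pure submodule $U$ which is not finitely generated. Regard $W=B\oplus U$ as a pure submodule of the module $B^m$ of rows. Let $J$ be the left ideal of $M_m(B)$ formed by the matrices whose rows lie in $W$. Then $R=\mathbb Z1+J$ is a subring of $M_m(B)$, and $J$ is an ideal of $R$.

The matrix units $e_{i1}$ belong to $J$. Put $e=e_{11}$. For $x\in J$ we have $x=\sum_ie_{i1}\,e\,(e_{1i}x)$, so $J=ReR=J^2$. Hence
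\[
\X=\{M:MJ=M\},\qquad\Y=\{M:MJ=0\}=\Ker\Hom_R(eR,-)
\]
is a torsion pair in $\rMod R$, with $t(R)=J$.

By \eqref{eq:local}, the rows of any $x\in J$ are fixed by a homomorphism $B^m\to W$. This homomorphism is right multiplication by a matrix $y\in J$, so $x=xy\in xJ$. Therefore $R/J$ is a flat left $R$-module, and $J$ is a pure, hence flat, submodule of ${}_RR$. Theorem~\ref{thm:main} applies to the zero map $f:R\to eR$, with $N=R$ and $K=J$. So $\HH(\X,\Y)$ is a module category. If ${}_RJ$ were finitely generated, the rows of its generators would generate $W$ over $B$, which is impossible. So $(\X,\Y)$ is not classical silting.
\end{proof}

For the two remaining examples we use \cite[1.3.13]{BBD}. Call a full additive subcategory $\HH$ of $\Db(R)$ \emph{admissible} if it is closed under extensions, $\Hom(\HH,\HH[l])=0$ for $l<0$, and the cone $Z$ of each morphism of $\HH$ lies in a triangle $M[1]\to Z\to M'\to M[2]$ with $M,M'\in\HH$. An admissible subcategory which generates $\Db(R)$ as a triangulated category is the heart of a bounded $t$-structure. If $\HH_1$ and $\HH_2$ are admissible and
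\begin{equation}\label{eq:orth}
\Hom(\HH_1,\HH_2[l])=0=\Hom(\HH_2,\HH_1[l])\qquad\text{for }l\le1,
\end{equation}
then the objects $M_1\oplus M_2$ with $M_i\in\HH_i$ form an admissible subcategory equivalent to $\HH_1\times\HH_2$.

The first example shows that Theorem~\ref{thm:noether}, unlike Theorem~\ref{thm:silting}, does not extend to noetherian or right artinian rings.

\begin{example}\label{ex:weyl}
Let $R$ be right hereditary. Let $E$ be a finitely presented module such that $\Ext^1_R(E,E)=0$, the ring $\Delta=\End E$ is a division ring, and $\dim_\Delta E$ is infinite. Here are two instances.
\begin{enumerate}
\item $R=\mathbb C\langle x,y\rangle/(xy-yx-1)$, which is noetherian on both sides, and $E=R/xR$. Right multiplication by $x$ on $E\cong\mathbb C[y]$ is $-d/dy$. Its kernel is $\End E=\mathbb C$ and its cokernel is $\Ext^1_R(E,E)=0$.
\item $R=\left(\begin{smallmatrix}\mathbb Q&\mathbb R\\0&\mathbb R\end{smallmatrix}\right)$, which is right artinian, and $E=e_{11}R$.
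\end{enumerate}
The perpendicular category $\W=\{M:\Hom_R(E,M)=0=\Ext^1_R(E,M)\}$ is an exact abelian subcategory of $\rMod R$, closed under extensions and coproducts, and it is a module category \cite[\S\S1,~3]{GL}. The category $\Add E\simeq\rMod\Delta$ of direct sums of copies of $E$ has the same properties. So $\HH_1=\Add E$ and $\HH_2=\W[2]$ are admissible, and they satisfy \eqref{eq:orth}.

For a module $M$, bases of $\Hom_R(E,M)$ and $\Ext^1_R(E,M)$ over $\Delta$ give a morphism $E^{(I)}\oplus E^{(I')}[-1]\to M$. Its cone $Z$ satisfies $\Hom(E,Z[i])=0$ for all $i$. As $R$ is right hereditary, $Z$ is a finite direct sum of shifts of modules in $\W$. Thus $\HH_1$ and $\HH_2$ generate $\Db(R)$.

We obtain a bounded $t$-structure whose heart $\HH\simeq\rMod\Delta\times\W$ is a module category, is closed under coproducts, and lies in degrees $-2,-1,0$. If $\HH$ were closed under products, the module $E^E$ would lie in $\Add E$. Its element $(z)_{z\in E}$ would then be in the image of a map $E^r\to E^E$ with $r$ finite, giving $\dim_\Delta E\le r$. So this $t$-structure is not induced by a silting complex.
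\end{example}

One might hope that over a finite dimensional algebra every bounded $t$-structure whose heart is a module category is induced by a silting complex. The last example disproves this.

\begin{example}\label{ex:kronecker}
Let $k$ be a field, and consider the Kronecker algebra
\[
\Lambda=\begin{pmatrix}k&k+kx\\0&k\end{pmatrix}\subseteq\Lambda'=M_2(k[x]).
\]
The ring $\Lambda'$ is the universal localization of the hereditary algebra $\Lambda$ at one arrow, so $\Lambda'\otimes^{\mathbf L}_\Lambda\Lambda'\cong\Lambda'$ \cite[Chapter~4]{Sch}. Take a triangle $\Theta\to\Lambda\to\Lambda'\to\Theta[1]$, where $\Theta\cong(\Lambda'/\Lambda)[-1]$ is a bounded complex of projective bimodules. The usual torsion and completion functors
\[
\Gamma=-\otimes_\Lambda\Theta,\qquad C=\Hom_\Lambda(\Theta,-)
\]
are defined on complexes, come with natural maps $\Gamma M\to M\to CM$, and form an adjoint pair on $\Db(\Lambda)$.

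Call an object of $\Db(\Lambda)$ \emph{local} if it is isomorphic to a complex of $\Lambda'$-modules. The cones of $\Gamma M\to M$ and $M\to CM$ are local, and $\Gamma$ and $C$ vanish on local objects. By adjunction,
\begin{equation}\label{eq:GC}
\RHom_\Lambda(\Gamma M,L)=0=\RHom_\Lambda(L,CM)\qquad\text{for $L$ local.}
\end{equation}

Let $R$ be the finite dimensional algebra whose right modules are the diagrams $Z_1\to Z_3\leftarrow Z_2$ of right $\Lambda$-modules. For complexes $Z,Z'$ of $R$-modules there is the standard triangle
\[
\RHom_R(Z,Z')\to\bigoplus_{i=1}^3\RHom_\Lambda(Z_i,Z_i')\xrightarrow{\ \delta\ }\bigoplus_{i=1}^2\RHom_\Lambda(Z_i,Z_3')\to .
\]
Define triangulated functors $a:\Db(\Lambda)\to\Db(R)$ and $b:\Db(\Lambda\times\Lambda)\to\Db(R)$ by
\[
a(M)=(\Gamma M\to M\leftarrow\Gamma M),\qquad b(M_1,M_2)=(M_1\to CM_1\oplus CM_2\leftarrow M_2).
\]

We compute morphisms by means of \eqref{eq:GC}. If $Z$ and $Z'$ are in the image of $a$, then $\delta$ restricts to an isomorphism on the sum of the first two summands. If they are in the image of $b$, it restricts to an isomorphism on the third summand. Hence $a$ and $b$ are fully faithful. Now let $Z=a(M)$ and $Z'=b(M_1,M_2)$, and put $U_i=\RHom_\Lambda(\Gamma M,CM_i)$. Then $\delta$ is identified with the isomorphism
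\[
U_1\oplus U_2\oplus(U_1\oplus U_2)\to(U_1\oplus U_2)^2,\qquad(u_1,u_2,v)\mapsto\bigl((u_1,0)-v,\ (0,u_2)-v\bigr).
\]
So $\RHom_R(a(M),b(M_1,M_2))=0$.

Let $\mathcal G$ be the triangulated subcategory generated by the images of $a$ and $b$. For $L$ local, $a(L)$, $b(L,0)$ and $b(0,L)$ are isomorphic to $L$ placed at a single vertex. So $\mathcal G$ contains every complex whose three components are local. This includes the cones of the natural maps
\[
a(M)\to(M=M=M),\qquad(M_1\to M_1\oplus M_2\leftarrow M_2)\to b(M_1,M_2).
\]
Hence $\mathcal G$ contains $(M=M=M)$, $(M=M\leftarrow0)$ and $(0\to M=M)$ for every $M$. Taking cones, it contains $M$ placed at any single vertex. So $\mathcal G=\Db(R)$.

Put $\HH_1=a(\rMod\Lambda)$ and $\HH_2=b(\rMod(\Lambda\times\Lambda))[2]$. Since $\Lambda$ is hereditary, $\Gamma M\in\D^{\ge0}$ and $CM\in\D^{\le0}$ for every module $M$. So $\HH_1\subseteq\D^{\ge0}$ and $\HH_2\subseteq\D^{\le-2}$, and \eqref{eq:orth} holds. We obtain a bounded $t$-structure $\tau$ in $\Db(R)$ whose heart is equivalent to $\rMod(\Lambda\times\Lambda\times\Lambda)$.

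Suppose that $\tau$ were induced by a silting complex $T$. The small projective object $a(\Lambda)$ would be a direct summand of a finite direct sum of copies of $H^0_\tau T$. By Theorem~\ref{thm:noether} it would have finite dimensional cohomology. But its first component is $(\Lambda'/\Lambda)[-1]$, which is infinite dimensional. So closure under coproducts cannot be omitted from Theorem~\ref{thm:noether}, even when $R$ is finite dimensional and the heart is the module category of a finite dimensional algebra.
\end{example}

\end{document}
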